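# A growth trichotomy for functions weakly computable by pushdown Petri nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux, Praveen, Schnoebelen and Sutre proved that a function weakly computable by a pushdown Petri net is bounded or $\Omega(n)$. We prove that every such function is asymptotically linear with rational slope, or grows like a rational power of $n$ up to a polylogarithmic loss, or is at least $2^{n^\varepsilon}$. Every rational exponent greater than 1 occurs, and the form of each bound is optimal. The proof shows that reachability relations of pushdown Petri nets have semialgebraic approximations with polylogarithmic overhead.

## 1. Introduction

A *grammar-controlled vector addition system* (GVAS), equivalently a pushdown Petri net, is a context-free grammar whose terminals, called *actions*, are vectors in $\mathbb Z^d$. For a symbol $X$, let $R_X$ be the set of pairs $(a,a')\in\mathbb N^{2d}$ such that some word derived from $X$ leads from $a$ to $a'$ without leaving $\mathbb N^d$.

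A function $f:\mathbb N\to\mathbb N$ is *weakly computable* (WC) if, for some GVAS with start symbol $X$, each $f(n)$ is the largest second coordinate of a vector $a'$ with $((n,0,\dots,0),a')\in R_X$. Such functions are nondecreasing.

### Previous results

Leroux, Praveen, Schnoebelen and Sutre [LPSS] proved that **every unbounded WC function is $\Omega(n)$**, extending a result of [LS] for Petri nets. They deduced this from a decomposition of reachability sets into translates of additive monoids. They also proved that the fast-growing functions $F_\alpha$, $\alpha<\omega^\omega$, are WC.

Guttenberg, Keskin and Meyer [GKM] have since proved that GVAS reachability is decidable, using a decomposition whose components can be pumped in every interior direction. Related approximations were known for Petri nets [L] and for nets with nested zero tests [GCL]. These pumping statements do not determine growth rates. For example, the regions below $n\log n$, $n^{\sqrt2}$ and $n^{\log n}$ are additive monoids containing a tail of every interior ray of $\mathbb N^2$.

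Without a stack, Zuleger [Z] proved that a related quantity, termination time, is $\Theta(n^k)$ for an integer $k$ or at least exponential. For superlinear WC functions of GVASes, I know of no previous gap theorem.

### New results

**Theorem 1.** Every WC function $f$ satisfies exactly one of the following as $n\to\infty$.

1. $cn-O(n^{1-\varepsilon})\le f(n)\le cn+O(1)$ for some rational $c\ge0$ and some $\varepsilon>0$.
2. $n^r/(\log n)^{O(1)}\le f(n)\le O(n^r)$ for some rational $r>1$.
3. $f(n)\ge 2^{n^\varepsilon}$ for some $\varepsilon>0$.

This contains the theorem of [LPSS]. It also excludes the growth rates $n\log n$, $n^2\log n$, $n^{\sqrt2}$ and $n^{\log n}$, and the function $n-\lfloor n/\log n\rfloor$.

The next theorem shows that the trichotomy is sharp. Write $g^{-1}(n)=\min\{j\ge1:g(j)\ge n\}$.

**Theorem 2.** There are WC functions of each of the following forms:

- $\lfloor cn\rfloor$, for every rational $c\ge0$;
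- $\Theta(n^r)$ and $n-\Theta(n^{1/r})$, for every rational $r>1$;
- $2^{\Theta(n^{1/k})}$ and $\Theta(n^2/\log^k n)$, for every integer $k\ge1$;
- $\Theta(n^2/F_\alpha^{-1}(n))$, for every $\alpha<\omega^\omega$.

Thus $\log f(n)/\log n$ has a limit for every unbounded WC function, and the set of these limits is exactly $\mathbb Q_{\ge1}\cup\{\infty\}$.

Theorem 1 follows from a structure theorem for all the relations $R_X$ (Theorem 8). The proof is not effective, and it does not use decidability of reachability.

### Conventions and standard tools

Vector inequalities and estimates are coordinatewise, and $u_n\to\infty$ means that every coordinate tends to infinity. The norm is the maximum norm, $\mathbf e_i$ is a unit vector, and $\mathbf 1$ is the all-ones vector. *Extraction* means passing to a subsequence.

We use Dickson's lemma, Parikh's theorem, and finite generation of the monoid of nonnegative solutions of a homogeneous integer linear system. We also use the following.

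- **Steinitz lemma** [GS]. Vectors $v_1,\dots,v_r\in\mathbb R^d$ with $|v_j|\le M$ and sum $v$ can be ordered so that $|v_1+\dots+v_j-(j/r)v|\le2dM$ for all $j$.
- **Semialgebraic geometry** [BCR, D]. Sets first-order definable in the real field are semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic choice function. A positive semialgebraic function of $t\to\infty$ is asymptotic to $\gamma t^r$, with $\gamma>0$ and $r\in\mathbb Q$.

## 2. Charts

Charts are a quantitative counterpart of the approximations in [L, GCL].

Put $\ell(y)=\lceil\log_2(2+\|y\|)\rceil$. For real $m\ge1$, the *truncation* $y\wedge m$ has coordinates $\min(y_i,m)$. A *shape* is a nonempty semialgebraic set $S\subseteq[1,\infty)^k$, defined over $\mathbb Q$ and closed under truncation. We allow $k=0$.

For an integer $C\ge1$, let $S[C]$ be the set of $u\in\mathbb N^k$ such that
$$\lambda y\le u\le K\lambda y\quad\text{for some } y\in S,\ \text{integer }K\ge2,\ \text{real }\lambda\ge(K\ell(y))^C .$$

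Let $B$ be a set of integer vectors.

- A *chart of $B$* is a shape $S$ together with an integer affine map $\pi$ such that $\pi(S[C])\subseteq B$ for some $C$. It *covers* $\pi(S\cap\mathbb N^k)$. It is *based* if $\pi(0)\in B$.
- A sequence is *good in $B$* if, for some chart of $B$, it has a subsequence $\pi(u_n)$ with $u_n\in S\cap\mathbb N^k$ and $u_n\to\infty$.
- We write $A\prec B$ if $A\subseteq B$ and every sequence in $A$ is good in $B$.

For example, with $\pi$ the identity, $\{y_2\le y_1^{3/2}\}$ is a shape for the region below $n^{3/2}$, and $[1,\infty)^2$ is a shape for the region below $2^n$.

For an integer $c\ge1$, the set $S_c=\{y'\ge\mathbf 1: y/c\le y'\le cy\text{ for some }y\in S\}$ is again a shape. Since $K\ell(y)\ge2$, increasing the exponent absorbs constants. Hence, given $C$, $c$ and $u^0\in\mathbb Z^k$,
$$u^0+S_c[C']\subseteq S[C]\quad\text{for all large }C'. \tag{1}$$
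To see this, replace $\lambda$ by $\lambda/(2c)$ and $K$ by $4c^2K$.

Every shape contains $\mathbf 1$. So, for every positive integer vector $v$,
$$hv\in S[C]\quad\text{for all large integers }h. \tag{2}$$
In particular, if a coordinate is nonnegative on $B$, then that coordinate of any based chart has nonnegative coefficients and constant term.

**Lemma 3.** Let $\varphi$ be a formula built from predicate symbols and Presburger conditions using $\wedge,\vee,\exists$. If $A_i\prec B_i$ for all $i$, then $\varphi(A_1,A_2,\dots)\prec\varphi(B_1,B_2,\dots)$.

*Proof.* The relation $\prec$ is preserved by finite unions and integer affine images. It is preserved by products, since $(S\times S')[C]\subseteq S[C]\times S'[C]$. Also $\mathbb N\prec\mathbb N$, so $L\prec L$ for every semilinear $L$. It remains to impose a system of linear equations on both sides.

Suppose the points $\pi(u_n)$ satisfy the system. After extraction, $u_n$ is nondecreasing. Write $u_n-u_0$ in terms of nonzero generators of the monoid of nonnegative homogeneous solutions. Extract again, so that each coefficient is constant or tends to infinity. This gives
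$$u_n=u^0+Hv_n,\qquad v_n\to\infty,$$
where every $\pi(u^0+Hv)$ satisfies the system. The nonnegative integer matrix $H$ has no zero column. It has no zero row because $u_n\to\infty$.

Put $\phi(v)_i=\max\{v_j:H_{ij}>0\}$. This map preserves the norm and commutes with scaling and truncation. For a constant $c$ we have $\phi(v)\le Hv\le c\phi(v)$. So, enlarging $c$, the set $S'=\{v\ge\mathbf 1:\phi(v)\in S_c\}$ is a shape containing $v_n$ for large $n$. The same inequalities and (1) give $u^0+H\,S'[C']\subseteq S[C]$ for large $C'$. Thus $v\mapsto\pi(u^0+Hv)$ with shape $S'$ is the required chart. ∎

**Lemma 4.** Goodness can always be witnessed by a based chart. If $A\prec B$, then finitely many based charts of $B$ cover $A$.

*Proof.* Choose $u^0\in S[C]$. Replace $\pi$, $S$, $u_n$ by $\pi(u^0+\cdot)$, $S_2$, $u_n-u^0$, and use (1).

There are countably many based charts. If no finite family covered $A$, we could choose $x_n\in A$ not covered by the first $n$ of them. This sequence would not be good. ∎

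For a set $A$ of pairs $(m,w)$ of integer vectors with $m\in\mathbb N^d$, define
$$\Sigma A=\{(M,w_1+\dots+w_N): M\in\mathbb N^d,\ N\ge0,\ (m_j,w_j)\in A,\ m_j\le M\}.$$

**Lemma 5.** If $A\prec B$, then $\Sigma A\prec\Sigma B$.

*Proof.* We induct on $d$. By Lemmas 3 and 4 we may assume that one based chart $(\pi,S)$ covers $A$. Write $\pi(u)=(m^0+Pu,\ w^0+P'u)$, where $P\ge0$.

Take a sequence in $\Sigma A$ with bounds $M_n$ and with $N_n$ summands. If $N_n$ is constant on a subsequence, Lemma 3 applies. If a coordinate of $M_n$ is constant on a subsequence, impose that bound on $A$ and $B$, delete the coordinate, and use induction. So assume $M_n,N_n\to\infty$. The sum $U_n$ of the summands' parameters then also tends to infinity.

We use the map $(M,N,U)\mapsto(M,Nw^0+P'U)$. Put $c=k+1$. Let $S'$ consist of the real vectors $(M,N,U)\ge\mathbf 1$ such that, for each $j\le k$, there are $y^j\in S$ and $\nu_j\ge1$ with
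$$\nu_jy^j_j=U_j,\qquad \nu_jy^j\le cU,\qquad \nu_j\le cN,\qquad y^j_l\le M_i\ \text{ whenever }P_{il}>0 .$$

*$S'$ contains $(M_n,N_n,U_n)$.* Omit the index $n$. Over the parameters $u$ of the summands, the quantities $\theta(u)=1/N+\sum_lu_l/U_l$ sum to $c$, and the quantities $u_j/U_j$ sum to $1$. So some $u$ has $\theta(u)\le cu_j/U_j$. Take $y^j=u$ and $\nu_j=U_j/u_j$.

*$S'$ is a shape.* It is semialgebraic. To truncate at $m$, put $m'=\min(m,y^j_j)$ and use the witnesses $y^j\wedge m'$ and $\min(U_j,m)/m'$. The new multiplier lies in $[1,\nu_j]$, and its product with $m'$ is at most $m$. All four conditions follow.

*The map sends $S'[C']$ into $\Sigma B$ for large $C'$.* Suppose
$$\lambda(M,N,U)\le(M',N',U')\le K\lambda(M,N,U)$$
as in the definition of $S'[C']$. Take $\lceil\nu_j\sqrt\lambda\rceil$ copies of each $y^j$. Their sum $Y$ satisfies $\sqrt\lambda\,U\le Y\le2kc\sqrt\lambda\,U$. Multiply coordinate $l$ of every copy by $U'_l/Y_l$. Then round entries up or down so that the sum is exactly $U'$. A vector $u$ obtained from $y^j$ satisfies
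$$\frac{\sqrt\lambda}{4kc}\,y^j\le u\le2K\sqrt\lambda\,y^j .$$
For large $C'$, this gives $u\in S[C]$ and $m^0+Pu=O(K\sqrt\lambda)M\le M'$. There are at most $2kc\sqrt\lambda N\le N'$ such vectors. Add copies of $\pi(0)$ to obtain exactly $N'$ summands. ∎

## 3. Removing an advance on the counters

We will first construct runs that need an advance on the counters. This section shows how to obtain that advance from logarithmically many truncated copies of the run.

Fix a set of *moves* $(\Delta,z,m)$. Here $\Delta$ is an integer vector, the *contribution*, and $z,m\in\mathbb N^d$ are the *gain* and the *requirement*, with $d\ge1$. A list of moves is *admissible* if each requirement is at most the sum of the earlier gains. Let $\Pi$ be the set of total contributions of admissible lists.

A sequence $(x_n)$ is *stable* if all its subsequences have the same affine hull, written $x_0+W$. Every sequence has a stable subsequence: minimize the dimension of the hull.

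**Lemma 6.** Let $(x_n)$ be a stable sequence of integer vectors. Assume the following.

- **(R1)** For each $i$ there is a move $(\gamma_i,\mathbf e_i,0)$ with $\gamma_i\in W$.
- **(R2)** For some integer vector $\delta\in W$, constant $c$, and sequences $M_n,N_n$, the sequence $(x_n,M_n,N_n)$ is good in
$$T=\{(x,M,N): M,N\ge0,\ \ (x-x_0+\delta,\ M_i\mathbf e_i,\ c\ell(N)M)\text{ is a move for every }i\}.$$

Then $(x_n)$ is good in $x_p+\Pi$ for some $p$.

*Proof.* Take a based chart for (R2), with shape $S$, exponent $C$, and map $u\mapsto(b+Pu,M(u),N(u))$. Let $x_p=b+Pu_p$ be a term of the witnessing subsequence.

By stability, the column space of $P$ contains $W$, and hence contains $b-x_0$. Choose an integer $q\ge1$ and integer vectors $\beta,\beta_i$ with
$$P\beta=q(b-x_0+\delta),\qquad P\beta_i=q\gamma_i .$$
We show that $b+Pu\in x_p+\Pi$ for all $u\in S[C']$, if $C'$ is large.

Let $\lambda y\le u\le K\lambda y$, where $L=K\ell(y)$ and $\lambda\ge L^{C'}$. Put $\mu=\mu_0L^C$ for a fixed integer $\mu_0\ge\max(17^C,\|\beta\|)$. Implied constants below do not depend on $u,y,K,\lambda,C'$.

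Call $v\in\mathbb N^k$ a *block* if $\mu y'\le v\le17K\mu y'$ for some truncation $y'$ of $y$. Every block lies in $S[C]$ and has $\ell(N(v))=O(L)$. It therefore supplies $d$ moves, with total gain $M(v)$ and requirements $O(L)M(v)$.

Consider the blocks $v^j=\mu\lceil y\wedge2^j\rceil$ for $0\le j\le J=\ell(y)$. Since $M(\cdot)$ has nonnegative coefficients and constant term,
$$M(v^0)=O(\mu)\mathbf 1,\qquad M(v^{j+1})\le2M(v^j),\qquad M(v)\le17K\,M(v^J)\ \text{ for every block }v.$$

Put $h=h_0qL^2\mu$, with $h_0$ a large integer constant. First use each move of (R1) $h$ times. Then, for $j=0,\dots,J$, use each move of $v^j$ $h$ times. By the displayed inequalities this list is admissible, and its gain meets the requirement of every block. Because $q\mid h$, its contribution is $Pw$ for an integer vector $w$ with $|w|\le L^{O(1)}y$.

Choose a multiple $r$ of $q$ in $[\lambda/(8\mu),\lambda/(4\mu)]$, and put
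$$u'=u-u_p-w-(r/q)\beta .$$
For large $C'$ we have $\lambda y/2\le u'\le2K\lambda y$, so $2\mu y\le u'/r\le16K\mu y$. By rounding, $u'$ is a sum of $r$ blocks. Append one move for each of these blocks. The total contribution is now
$$Pw+(r/q)P\beta+Pu'=P(u-u_p)=b+Pu-x_p .\qquad∎$$

## 4. Iterating a monotone relation

A relation $B\subseteq\mathbb N^d\times\mathbb N^d$ is *monotone* if it is closed under adding $(z,z)$ for $z\in\mathbb N^d$. The *effect* of a step or path from $a$ to $a'$ is $a'-a$. A star denotes reflexive transitive closure. The following result is a quantitative analogue of the treatment of monotone iteration in [GCL].

**Proposition 7.** If $A\prec B$ and $B$ is monotone, then $A^*\prec B^*$.

*Proof.* We induct on $d$, and then on the number of based charts covering $A$. The cases $d=0$ and $A=\emptyset$ are trivial. Assign a chart and a parameter to each element of $A$. Take $A$-paths $\rho_n$ with endpoints $x_n=(a_n,a'_n)$, and write $\to^*$ for $B^*$.

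**Reductions.** Suppose some chart is used boundedly often along a subsequence. Cut the paths at those steps, and apply the inner induction and Lemma 3.

Suppose next that, along a subsequence, every point of every path has some coordinate below a fixed bound. The paths then lie in finitely many slices $Z_1,\dots,Z_s$, each fixing one coordinate. Put $A_0=A\cup\mathrm{id}$ and
$$A_j=A_{j-1}\cup\bigl(A_{j-1}\circ(A_{j-1}\cap Z_j^2)^*\circ A_{j-1}\bigr),$$
with the star taken in $Z_j\cong\mathbb N^{d-1}$. The relation $B^*\cap Z_j^2$ is monotone on $Z_j$. So the outer induction and Lemma 3 give $A_j\prec B^*$ for all $j$. The endpoints of our paths lie in $A_s$.

In the remaining case we may assume, after extraction, that:

- the number of uses of each chart tends to infinity;
- $\rho_n$ contains a point $c_n$, with $c_n\to\infty$;
- $(x_n)$ is stable and nondecreasing;
- for each $i$, a point $p_n^i$ of $\rho_n$ maximizing coordinate $i$ is nondecreasing in $n$.

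Let $M_n$ have $i$th coordinate $(p_n^i-p_0^i)_i$. For large $n$, we have $M_n\ge\mathbf 1$ and $\rho_n$ stays below $2M_n$.

**Cancelling paths.** For each chart, record the number of steps of a path assigned to it and the sum of their parameters. The effect of the path is linear in these records. Fix $j$ such that all records of $\rho_j$ strictly exceed those of $\rho_0$.

Let $q$ be large and let $\sigma$ be any subpath of $\rho_0$. By (1) and (2), the formal combination $q(\rho_j-\rho_0)-\sigma$ has, in each chart, a record $(N,U)$ with $N\ge1$ and $U\in S[C]$. This record is realized by the $B$-step $\pi(U)$ and $N-1$ copies of $\pi(0)$.

Put $(D,D')=q(x_j-x_0)\in W\cap\mathbb N^{2d}$. By monotonicity, there is a constant $\kappa\ge1$ such that a $B$-path of effect $D'-D-\mathrm{effect}(\sigma)$ starts from every point $\ge\kappa\mathbf 1$. We call it the *cancelling path* of $\sigma$.

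**Moves.** For $\xi,\xi'\in\mathbb N^d$, declare $((\xi,\xi'),z,m)$ a move if, for some $z'\ge z$,
$$a_0+\xi+m\to^*a_0+z'+m\qquad\text{and}\qquad a'_0+z'+m\to^*a'_0+\xi'+m .$$
Given an admissible list, execute its first paths in order, then $\rho_p$, then its second paths in reverse order. Monotonicity shows that $x_p+\Pi\subseteq B^*$ for every $p$. It remains to check the hypotheses of Lemma 6.

**(R1).** This is the classical argument of pumping up and down. Fix $n$ with $c_n$ strictly above $a_0$ and $a'_0$, and take an integer $h\ge\kappa$. Repeat $h$ times, respectively, the part of $\rho_n$ before $c_n$, the cancelling path of $\rho_0$, and the part of $\rho_n$ after $c_n$. This gives
$$a_0+h(a_n-a_0+D)\to^*a_0+h(c_n-a_0+D)\to^*a_0+h(c_n-a'_0+D'),$$
$$a'_0+h(c_n-a'_0+D')\to^*a'_0+h(a'_n-a'_0+D').$$
Every cancelling path here starts above $h\mathbf 1$. We obtain a move with contribution in $W$, gain $\mathbf 1$, and requirement $0$. Gains may be decreased, so (R1) holds.

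**(R2).** Let $A'$ be the set of $(a,a',M)$ such that some $A$-path from $a$ to $a'$ stays below $2M$. Put $c=4d+2$. We claim that
$$A'\prec B':=\{(a,a',M)\ge0: a+cM\to^*a'+cM\}.$$
Apply Lemma 5 to $\{(m,b'-b):(b,b')\in A,\ b,b'\le m\}$ and the corresponding set for $B$. It then suffices to consider $B$-steps with endpoints below $2M$ and total effect $a'-a$. Execute them from $a+cM$ in Steinitz order. The counters stay above $2M$, so every step is enabled by monotonicity. This proves the claim.

For large $n$, the pair $(x_n,M_n)$ satisfies the following condition on $x=(a,a')$ and $M$: we have $x\ge x_0$ and $M\ge\mathbf 1$, and for every $i$ there is $p^i\ge p_0^i+M_i\mathbf e_i$ with
$$(a,p^i,M)\in A',\qquad(p^i,a',M)\in A'.$$
By Lemma 3, the sequence is good in the set defined by the same condition with $B'$.

Take a member of that set. Put $m=(c+\kappa)M$ and $z'=p^i-p_0^i+D+D'$. The cancelling paths of the two parts of $\rho_0$ cut at $p^i_0$ give
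$$a+2D+m\to^*p^i+2D+m\to^*a_0+z'+m,$$
$$a'_0+z'+m\to^*p^i+2D'+m\to^*a'+2D'+m .$$
This proves (R2), with $\delta=2(D,D')$ and $N_n=0$. ∎

## 5. The structure theorem

**Theorem 8.** For every GVAS and every symbol $X$, we have $R_X\prec R_X$. In particular, $R_X$ is covered by finitely many of its own based charts.

### 5.1 Flow trees

By splitting rules and padding with the zero action, assume that every right-hand side has length two.

A *flow tree* is a derivation tree of a run. Each node is labelled by its symbol and its *value* $(a,a')\in\mathbb N^{2d}$, which gives the counters before and after its yield. Labels are compared coordinatewise when their symbols agree. We write $\mathrm{val}(t)$ for the root value of $t$, and $\bar z$ for $(z,z)$.

A *context* is defined like a flow tree, but one node, the *hole*, is left unexpanded. Its *side trees* hang off the path from the root to the hole. Let $Q_{XY}$ be the set of pairs (root value, hole value) of contexts with root symbol $X$ and hole symbol $Y$. This relation on $\mathbb N^{2d}$ is monotone: to *lift* a context by $(z,z')$, add $z$ to the counters before the hole and $z'$ to those after it.

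Following [LPSS, Def. 3.2], which extends an order of Jančar, write $s\le t$ if both of these conditions hold:

- the root label of $t$ dominates that of $s$;
- some subtree of $t$ also has a root label dominating that of $s$, and its children are recursively above the corresponding children of $s$.

We use two results of [LPSS].

- **Lemma 3.3 there.** The relation $\le$ is a well-quasi-order.
- **Theorem 3.7 there (amalgamation).** If $s\le t$ and $s\le t'$, then some $t''\ge t,t'$ has value $\mathrm{val}(t)+\mathrm{val}(t')-\mathrm{val}(s)$.

Unfolding the definition, $s\le t$ means that $t$ arises from $s$ by replacing each node by a context whose root and hole labels dominate the label of that node. So, for fixed $s$, the statement "$v$ is the value of a tree $\ge s$" is a formula $\varphi_s(v)$, as in Lemma 3, in the predicates $Q_{YY}$. It quantifies the two values of each context, imposes these lower bounds, and imposes the linear equations of the rules and actions. If $s\le t$, then contexts occurring in $t$ witness $\varphi_s(\mathrm{val}(t))$.

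Say that $t$ *contains* $s$ if some subtree of $t$ is $\ge s$. Containment is also a well-quasi-order. The embeddings just described preserve disjointness of subtrees and their left-to-right order.

Call a class of trees *tame* if, for each $Y$, the values of its trees with root symbol $Y$ form a set $\prec R_Y$.

**Lemma 9.** The value pairs of contexts from $X$ to $Y$ whose side trees belong to a fixed tame class form a set $\prec Q_{XY}$.

*Proof.* Consider one step towards the hole, using a rule $Z\to Z'Z''$ with a left side tree. It changes $(a,a')$ to $(a'',a')$, where $(a,a'')$ is the value of the side tree. By Lemma 3, these steps form a relation $\prec Q_{ZZ''}$. Right side trees are symmetric.

Apply Kleene's algorithm to the finite graph of symbols with these relations on its edges. Lemma 3 handles unions and compositions. Each star is applied to a relation $\prec Q_{ZZ}$ for some $Z$. Since $Q_{ZZ}$ is monotone, reflexive and transitive, Proposition 7 handles the stars. ∎

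### 5.2 Setting up the induction

We prove that every class $\mathcal D$ of flow trees that is downward closed under containment is tame. This implies Theorem 8. Such classes are well-founded under inclusion, so assume that all smaller ones are tame.

For $r\in\mathcal D$, let $\mathcal L_r$ consist of the trees in $\mathcal D$ that do not have two disjoint subtrees containing $r$. **The class $\mathcal L_r$ is tame.** Indeed, in such a tree the nodes whose subtrees contain $r$ lie on one branch. The tree is therefore a context, with an action in its hole, whose side trees do not contain $r$. Apply the induction hypothesis and Lemma 9.

Now take trees $t_n\in\mathcal D$ with root symbol $X$ and values $x_n$. We must show that $(x_n)$ is good in $R_X$. After extraction, $(x_n)$ is stable and $t_0\le t_1\le\cdots$. If infinitely many $t_n$ lie in one $\mathcal L_{t_j}$, we are done. Otherwise, after extraction,
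$$t_{n+1}\text{ has two disjoint subtrees containing }t_n,\quad\text{for every }n. \tag{3}$$
Later extractions keep $t_0$, and they preserve (3).

Call a node *heavy* if its subtree contains $t_0$. After extraction, the maximum of each counter over the labels of heavy nodes of $t_n$ is either bounded or tends to infinity. Let $\Omega$ be the set of counters of the second kind. We regard vectors in $\mathbb N^\Omega$ as zero outside $\Omega$.

The *type* of a node is its label with the $\Omega$-coordinates set to zero. The heavy nodes of all the $t_n$ have only finitely many types; call this set $\Theta$. Some $t_j$ has a node dominating each type in $\Theta$. Put $s^*=t_{j+1}$. By (3), we obtain:

**(Slots)** For all $\theta,\theta'\in\Theta$, every tree containing $s^*$ has two disjoint subtrees whose root labels, from left to right, dominate $\theta$ and $\theta'$.

### 5.3 Runs with an advance

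For $M\in\mathbb N^\Omega$, say that $(M,N)$ *bounds* $t_n$ if $t_n$ has at most $N$ nodes and the $\Omega$-counters at its heavy nodes are at most $M$. Let $A_Y$ be the set of $(v,M,N)$ such that some $t_n$ bounded by $(M,N)$ has a node with symbol $Y$ and value $v$.

**Lemma 10.** There is a constant $c$ such that, with $\widehat M=c\ell(N)(M,M)$,
$$A_Y\prec\{(v,M,N)\ge0: v+\widehat M\in R_Y\}\qquad\text{for every }Y.$$

The idea of rearranging a derivation to logarithmic depth comes from the wide tree theorem of [GKM]. We prove the version needed here.

*Proof.* Subtrees not containing $s^*$ form a tame class, so consider a subtree containing $s^*$.

**Pieces.** Whenever the subtrees at both children of a node contain $s^*$, cut at both children. All cut nodes are heavy. There are two sorts of resulting pieces:

- a *fork* is a context with side trees in $\mathcal L_{s^*}$, followed by a rule whose two children are holes;
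- a *tip* is a tree in $\mathcal L_{s^*}$ that contains $s^*$.

A *general piece* is any flow tree with two holes, or any complete flow tree containing $s^*$, whose root and holes have types in $\Theta$. We again call these forks and tips. The *kind* of a piece is the tuple of these types. The kinds are the rules of a finite grammar $H$ with nonterminals $\Theta$.

Record a piece by $(m,w)$. Here $m$ is any bound on the $\Omega$-counters at its root and holes, and $w$ consists of its total effect on $\Omega$ and the unit vector of its kind. Let $A^\circ$ and $B^\circ$ be the sets of records of actual and general pieces. Lemmas 3 and 9 give $A^\circ\prec B^\circ$. For tips, use a context followed by $\varphi_{s^*}$ to express containment of $s^*$.

By Parikh's theorem, being the vector of rule counts of a derivation of $H$ is a Presburger condition. Lemmas 3 and 5 therefore reduce the proof to the following assertion.

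> Suppose at most $N$ general pieces, with $\Omega$-counters at most $M$ at their roots and holes, form a derivation of $H$ from the type of $(Y,v)$. Suppose $v=(a,a')$, with $a,a'\le M$ on $\Omega$, and the total effect on $\Omega$ is that of $a'-a$. Then $v+\widehat M\in R_Y$.

**Decomposition.** Outside $\Omega$, the pieces already form a valid flow tree.

A *pump* is a one-hole fragment, made of whole pieces, whose root and hole have the same type. While the $H$-derivation has height greater than $|\Theta|$, remove a pump between two of the last $|\Theta|+1$ nodes of a longest branch. This leaves a core and pumps $g_1,\dots,g_r$, where $r\le N$. Each of these has boundedly many pieces and includes a tip.

The *word* of a pump is its yield without the hole. The *drop* of a word is the least $z\in\mathbb N^\Omega$ such that every prefix has effect at least $-z$ on $\Omega$.

The word of the core, or of one pump, consists of boundedly many segments. On $\Omega$, each segment is executable between two vectors below $M$. So these words have drop and effect $O(M)$. The sum of all the pump effects is also $O(M)$. By the Steinitz lemma, we may number the pumps so that every interval of pumps has total effect $O(M)$.

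**Reassembly.** For a nonempty interval $I$, define a context $g_I$ with equal root and hole types as follows. Take the first pump $g$ of $I$, and split the remainder of $I$ into two halves $I',I''$. Using (Slots), insert $g_{I'}$ and $g_{I''}$ at two incomparable nodes of a tip of $g$. Empty halves are omitted.

Outside $\Omega$ these insertions are valid. Each inserted context has equal root and hole values there, and it can be lifted to the value of its slot.

The word of $g_I$ is a shuffle of the word of $g$ with the concatenation of the words of $g_{I'}$ and $g_{I''}$. Since $g_{I'}$ has effect $O(M)$,
$$\mathrm{drop}(g_I)\le O(M)+\max\bigl(\mathrm{drop}(g_{I'}),\mathrm{drop}(g_{I''})\bigr).$$
Insert $g_{[1,r]}$ into a tip of the core. The resulting word has the required effect and has drop $O(\ell(N))M$. This proves the assertion. ∎

If $\Omega$ is empty, Lemma 10 finishes the induction step. Assume from now on that it is nonempty.

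Repeat the proof of Lemma 9, carrying $(M,N)$ as extra unchanged coordinates and using Lemma 10 for the side trees. Define
$$\widetilde Q_{YZ}=\{(v,v',M,N)\ge0:(v+\widehat M,\ v'+\widehat M)\in Q_{YZ}\}.$$
As relations from $(v,M,N)$ to $(v',M,N)$, these sets compose like the $Q_{YZ}$. They are monotone because $\widehat M$ is nondecreasing in $(M,N)$. The proof therefore gives:

**(Contexts)** The tuples $(v,v',M,N)$ arising from contexts from $Y$ to $Z$ inside trees $t_n$ bounded by $(M,N)$ form a set $\prec\widetilde Q_{YZ}$.

### 5.4 Removing the advance

Let $\mathcal P=\{\mathrm{val}(t)-x_0:t\ge t_0\}$. By amalgamation, $\mathcal P$ is closed under addition. It contains every $\bar z$ with $z\in\mathbb N^d$ and every $x_p-x_0$. Also $x_0+\mathcal P\subseteq R_X$.

For $\Delta\in\mathbb N^{2d}$ and $z,m\in\mathbb N^\Omega$, declare $(\Delta,z,m)$ a move if
$$(x_0+\Delta+\bar m,\ \ x_0+\Gamma+\bar z+\bar m)\in Q_{XX}\quad\text{for some }\Gamma\in\mathcal P .$$
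The contexts of an admissible list can be lifted and nested, starting from the root value $x_p+\sum_l\Delta_l$. After $j$ moves the hole value is
$$x_p+\sum_{l\le j}(\Gamma_l+\bar z_l)+\sum_{l>j}\Delta_l .$$
The final hole value lies in $x_0+\mathcal P$, so the hole can be filled. Hence $x_p+\Pi\subseteq R_X$ for every $p$.

For $i\in\Omega$, let $r_n^i$ be the subtree at a heavy node of $t_n$ where counter $i$ is largest. After extraction, $r_1^i\le r_2^i\le\cdots$, and the maximum is always in the first half of the value or always in the second half. Write $z^i(v)\in\mathbb Z^d$ for that half of $v-\mathrm{val}(r_1^i)$. Put $\delta=x_2-x_0$.

**Lemma 11.** For each $i\in\Omega$ there is $\Gamma_i\in\mathcal P$ with the following property. If a flow tree with root label $(X,x)$ has a subtree $r\ge r_1^i$ of value $v$, then
$$\bigl(x+\delta,\ \ x_0+\Gamma_i+\overline{z^i(v)}\bigr)\in Q_{XX}.$$

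*Proof.* The tree $r_1^i$ has a subtree above $t_0$. Amalgamate that subtree with $t_2$ over $t_0$, and lift the rest of $r_1^i$ by $\delta$. We obtain a tree $g$ of value $\mathrm{val}(r_1^i)+\delta$ that contains $t_2$.

By (3), $g$ has disjoint subtrees $g'\ge t_0$ and $g''\ge r_1^i$, in whichever left-to-right order we prefer. Choose $g'$ on the left if $z^i$ uses the first half, and on the right otherwise. Put $\Gamma_i=\mathrm{val}(g')-x_0$.

Given $r$, amalgamate it with $g''$ over $r_1^i$, and lift the rest of $g$ by $v-\mathrm{val}(r_1^i)$. The resulting tree has value $v+\delta$, and its copy of $g'$ is shifted by $\overline{z^i(v)}$. Substitute this tree for $r$, lifting the surrounding context by $\delta$. Finally, make the root of the shifted $g'$ the hole. ∎

Let $M_n$ have $i$th coordinate $z^i(\mathrm{val}(r_n^i))_i$, and let $N_n$ be the size of $t_n$. For large $n$, we have $M_n\ge\mathbf 1$ on $\Omega$, and $(2M_n,N_n)$ bounds $t_n$. Applying Lemma 11 to one such $t_n$ proves (R1). Any surplus diagonal shift is absorbed into $\Gamma$.

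For (R2), consider the following condition on $(x,M,N)$. We have $x\ge x_0$, and for each $i\in\Omega$ there is a value $v^i$ such that

- $z^i(v^i)\ge M_i\mathbf e_i$;
- a context leads from $(X,x)$ to the root symbol of $r_1^i$ with value $v^i$;
- $\varphi_{r_1^i}(v^i)$ holds.

For large $n$, the triple $(x_n,M_n,N_n)$ satisfies this condition using only contexts inside a tree bounded by $(2M_n,N_n)$. By (Contexts) and Lemma 3, the sequence is good in the set obtained by interpreting every context predicate as $\widetilde Q$ with parameters $(2M,N)$.

Take a member of that set, and put $m=2c\ell(N)M$. Add $\bar m$ to $x$ and to all the witnessing values. This produces an actual flow tree of value $x+\bar m$, with a subtree above $r_1^i$ of value $v^i+\bar m$. We have $z^i(v^i+\bar m)\ge M_i\mathbf e_i+m$. So Lemma 11 shows that $(x-x_0+\delta,\ M_i\mathbf e_i,\ m)$ is a move.

This proves (R2). By Lemma 6, $(x_n)$ is good in $R_X$. The induction is complete, and Theorem 8 follows. ∎

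## 6. Proof of Theorem 1

By Theorem 8 and Lemmas 3 and 4, the set $\{(n,y)\in\mathbb N^2:y\le f(n)\}$ is covered by finitely many of its own based charts. Choose a common exponent $C$. Write each map as $(\xi,\eta)$, where
$$\xi(u)=b+\sum_jp_ju_j,\qquad\eta(u)=b'+\sum_jq_ju_j .$$
All the coefficients are nonnegative, and $f(\xi(u))\ge\eta(u)$ for $u\in S[C]$.

**Case A: no chart has an index with $p_j=0<q_j$.** Let $c$ be the largest ratio $q_j/p_j$ with $p_j>0$, over all the charts. Such an index exists because $n$ is unbounded. The covering gives $f(n)\le cn+O(1)$.

Fix a chart and an index $j$ attaining $c$, and put $\varepsilon=1/(C+2)$. Given a large $n$, set $u_l=\lambda=\lceil n^{1-\varepsilon}\rceil$ for $l\ne j$, and take $u_j$ maximal with $\xi(u)\le n$. Then $u_j=n/p_j-O(\lambda)$. Taking $y=\mathbf 1$ and $K=\lceil n^\varepsilon\rceil$ shows that $u\in S[C]$. Hence
$$f(n)\ge q_ju_j=cn-O(n^{1-\varepsilon}).$$
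This is alternative 1.

**Case B: some chart has $p_j=0<q_j$.** Apply (2) to $\mathbf 1+K\mathbf e_j$ for arbitrarily large $K$. This shows that $f$ is not $O(n)$.

For large real $t$, let $g(t)$ be the supremum of $\eta(v)$ over all the charts and all real $v\in S$ with $\xi(v)\le t$. The covering gives $f(n)\le g(n)$.

Conversely, let $v\in S$ and $\lambda=(2\ell(v))^C$. Then $\lambda\lceil v\rceil\in S[C]$. Rounding arguments of $f$ down, we obtain
$$f\bigl(2(2\ell(v))^C\,\xi(v)\bigr)\ge\eta(v). \tag{4}$$

Suppose $g$ is always finite. It is semialgebraic, so $g(t)=\Theta(t^r)$ for a rational $r$. We have $r>1$ because $f$ is not $O(n)$. Choose semialgebraically a chart and a point $v(t)$ of its shape with $\xi(v(t))\le t$ and $\eta(v(t))\ge g(t)/2$. Then $\|v(t)\|\le t^{O(1)}$. So (4) gives $f(t\log^{C+1}t)\ge g(t)/2$ for large $t$. Setting $t=n/\log^{C+1}n$ gives alternative 2.

Suppose instead that $g(t_0)=\infty$ for some $t_0$. In one chart, choose $v(y)\in S$ semialgebraically with $\xi(v(y))\le t_0$ and $\eta(v(y))\ge y$. Again $\|v(y)\|\le y^{O(1)}$. So (4) gives $f(\log^{C+1}y)\ge y$ for large $y$. This is alternative 3.

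The three alternatives are mutually exclusive. ∎

## 7. Proof of Theorem 2

Call a set *definable* if it is a projection of the set of vectors that some GVAS reaches from $0$. We use these facts from [LPSS, §§1, 4–6]:

- Definable sets include the Presburger sets and are closed under products, intersections and projections.
- Every definable set is a finite union of translates of additive monoids.
- A nondecreasing function $f$ is WC if and only if $\{(n,y):y\le f(n)\}$ is definable.
- The functions $n^k$, $2^n$ and $F_\alpha$ for $\alpha<\omega^\omega$ are WC.

In particular, $\lfloor cn\rfloor$ is WC for rational $c\ge0$.

The next lemma uses the budget construction of [LPSS, Lemma 4.6]; see also [AG].

**Lemma 12.** If $B$ is a definable monotone relation, then $B^*$ is definable.

*Proof.* Use main counters and scratch counters. One round generates a pair $(a,a')\in B$ in the scratch counters. It then runs loops that subtract $a$ from both the scratch and the main counters, loops that transfer $a'$ to the main counters, and loops that decrement the remaining scratch counters. By monotonicity, the rounds that start and end with zero scratch counters realize exactly $B$.

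Add a budget counter, which each action changes by minus its total effect on the scratch counters. Surround the round by $h$ increments and $h$ decrements of the budget, for arbitrary $h$. The resulting language is context-free.

A complete round preserves the sum of the budget and scratch counters. If they start at zero, they therefore end at zero. A large $h$ permits any desired round. Now take the Kleene star, preceded by loops that guess the source vector and a copy of it. ∎

Let $g$ be WC, with $g(j)\ge j$ for large $j$. We claim that, uniformly in $j\ge1$ and large $n$,
$$\min(n,g(j))=O\bigl(jn/g^{-1}(n)\bigr). \tag{5}$$
This is clear if $j\ge g^{-1}(n)$. Otherwise, put $h=\lfloor(g^{-1}(n)-1)/j\rfloor$, so that $h\ge g^{-1}(n)/(2j)$. The decomposition into translates of monoids gives a constant $b$, depending only on $g$, with $g(hj)\ge h(g(j)-b)$. Since $g(hj)<n$, we get $g(j)\le2jn/g^{-1}(n)+b$. As $g^{-1}(n)\le n$, this proves (5).

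**Dividing by an inverse.** Consider the definable monotone relation
$$(b,m,y)\to(b-j,\ m,\ y+w),\qquad1\le j\le b,\quad0\le w\le\min(m,g(j)).$$
For an integer $a\ge2$, let $f(n)$ be the largest $y$ reachable from a triple $(b,n,0)$ with $b\le n^{a-1}$. This function is WC by Lemma 12. It satisfies
$$f(n)=\Theta\bigl(n^a/g^{-1}(n)\bigr). \tag{6}$$
The upper bound follows by summing (5) over the steps. For the lower bound, always choose $j=g^{-1}(n)$ and $w=n$. Taking $a=2$ and $g=F_\alpha$ proves the last item of Theorem 2.

**Rational exponents.** We induct on the denominator of $r>1$. Integer exponents are known. Otherwise, write $r=a-1/r'$ with $a=\lceil r\rceil$. Then $r'>1$ has a smaller denominator than $r$. Applying (6) to a WC function $g=\Theta(n^{r'})$ gives $\Theta(n^r)$.

If $g=\Theta(n^r)$ is WC, then so is
$$\max_{j\le n}\min(n-j,\ g(j))=n-\Theta(n^{1/r}).$$

**Stretched exponentials.** Suppose $g=2^{\Theta(n^{1/k})}$ is WC, as holds for $k=1$. Then $g^{-1}(n)=\Theta(\log^kn)$, so (6) gives $\Theta(n^2/\log^kn)$.

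Now iterate, from $(n,1)$, the definable monotone relation
$$(b,y)\to(b-j,\ y+w),\qquad1\le j\le b,\quad0\le w\le\min(y,g(j)).$$
The largest reachable $y$ is a WC function of $n$. Call $j$ the cost of a step.

Doubling $y$ from $2^i$ can be done at cost $O(1+i^k)$. Conversely, no step more than doubles $y$. So in a run reaching $2^{i+2}$, the steps that start in $[2^i,2^{i+2})$ gain at least $2^{i+1}$ in total. By (5), these steps cost $\Omega(i^k)$. Each step is counted for at most two values of $i$.

The least cost of reaching $2^I$ is therefore $\Theta(I^{k+1})$. The function is thus $2^{\Theta(n^{1/(k+1)})}$, which completes the induction on $k$. ∎
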